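\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\Int}{\mathcal{I}nt}
\newcommand{\Out}{\mathcal{O}ut}

\begin{document}

\title{A direct proof of the separation theorem\\ for Grassmann necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Weak separation of subsets of $[n]:=\{1,\ldots,n\}$ goes back to the work of
Leclerc and Zelevinsky \cite{LZ} on quantum minors. Their purity conjectures
were settled by Danilov, Karzanov and Koshevoy \cite{max} and by Oh, Postnikov
and Speyer \cite{OPS}. The sets weakly separated from a Grassmann necklace
$\cN$ fall into two systems, the interior $\Int(\cN)$ and the exterior
$\Out(\cN)$. The main theorem of Danilov, Karzanov and Koshevoy in
\cite{DKK} (Theorem~3 there) says that each member of the exterior is weakly
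separated from each member of the interior.

The proof in \cite{DKK} reduces to connected necklaces, applies the theory of
plabic tilings from \cite{OPS}, and ends with Postnikov's theorem \cite{Po} on
connectedness by mutations. Oh and Speyer \cite{OS} found a shorter proof of
this connectedness, again by plabic tilings. Another route to the separation
theorem, which covers more general cyclic patterns, is given in \cite{comb}; it
rests on the correspondence between maximal weakly separated systems and
combined tilings. Thus all these arguments need a planar model for maximal
systems.

In this paper we derive the theorem, for an arbitrary necklace, from the
definitions alone. No tilings, mutations or maximal systems occur in the proof.
It consists of two short steps, and each of them ends by pointing out four
alternating elements. We also get a sharper statement (Theorem~2): for every
$X\in\Out(\cN)$, one cyclic shift of the order on $[n]$ separates $X$ from all
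members of $\Int(\cN)$ at once.

Sections 2 and 3 fix the notation. In Section~4 we state the theorem and
recover from it the purity and the ranks of $\Int(\cN)$ and $\Out(\cN)$. The
proof is given in Section~5, which does not depend on these consequences.

\section{Preliminaries}

Elements of $[n]$ and indices are read modulo $n$, and $\subset$ allows
equality. The linear order $i,i+1,\ldots,n,1,\ldots,i-1$ is denoted by $<_i$;
so $<_1$ is the usual order $<$. We put $[i,j)=\{x:\ x<_i j\}$. A
\emph{system} is a subset of the discrete Grassmannian $\binom{[n]}{r}$, the
family of all $r$-element subsets of $[n]$.\medskip

{\bf Definition.} Let $A,B\in\binom{[n]}{r}$. We write $A\ll_i B$ if all
elements of $A-B$ precede all elements of $B-A$ in the order $<_i$. If this
holds for at least one $i$, then $A$ and $B$ are (weakly) \emph{separated},
$A\|B$.\medskip

Equivalently, $A-B$ and $B-A$ lie in complementary arcs of the circle $[n]$.
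Hence separated sets have no \emph{alternating quadruple}, that is, no four
cyclically ordered elements taken in turn from $A-B$ and $B-A$. We shall often
use the equality $|A-B|=|B-A|$. It shows, for instance, that $A\ll_i B$ and
$B\ll_i A$ hold together only if $A=B$.\medskip

{\bf Lemma 1.} {\em Let $A\|B$ and $A\ne B$. Let $u$ and $v$ be the first and
the last elements of the symmetric difference $A\triangle B$ in the order
$<_i$. If $u\in A$ and $v\in B$, then $A\ll_i B$.}\medskip

{\em Proof}. If $y<_i x$ for some $y\in B-A$ and $x\in A-B$, then $u,y,x,v$ is
an alternating quadruple. \hfill$\Box$\medskip

A system is \emph{separated} if its members are pairwise separated. A system is
\emph{pure of rank} $m$ if each of its inclusion-wise maximal separated
subsystems has $m$ members. The next result will be used for Proposition~1
only, and not for the main theorem.\medskip

{\bf Theorem 1.} \cite{max,OPS} {\em The system $\binom{[n]}{r}$ is pure, and
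its rank equals $r(n-r)+1$.}

\section{Necklaces and their symmetries}

{\bf Definition.} \cite{Po} A sequence $\cN=(N_1,\ldots,N_n)$ of $r$-element
subsets of $[n]$ is a (Grassmann) \emph{necklace} if $N_i-N_{i+1}\subset\{i\}$
for all $i$.\medskip

We do not require that $i\in N_i$ or that the sets $N_i$ be distinct. Each step
from $N_i$ to $N_{i+1}$ brings in at most one new element, and an element $x$
can be lost only at the step from $N_x$ to $N_{x+1}$. Therefore (as observed in
\cite[Sec.~4]{OPS}),
\begin{equation}\label{arc}
N_i-N_j\subset[i,j)\qquad\text{for all } i,j.
\end{equation}
Following \cite{DKK}, define the \emph{interior} and the \emph{exterior} of
$\cN$ by
\begin{align*}
\Int(\cN)&=\Big\{Y\in\tbinom{[n]}{r}:\ N_i\ll_i Y\text{ for all }i\Big\},\\
\Out(\cN)&=\Big\{X\in\tbinom{[n]}{r}:\ X\|N_i\text{ for all }i\Big\}-\Int(\cN).
\end{align*}
Applying (\ref{arc}) to both $N_i-N_j$ and $N_j-N_i$, we get $N_i\ll_i N_j$. So
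every $N_j$ lies in the interior, and a member of the exterior differs from all
$N_j$.

These notions are invariant under rotations of $[n]$. We need one more standard
symmetry, which halves the number of cases.\medskip

{\em Duality.} This is complementation combined with reflection. Put
\[
\bar x=n+1-x,\qquad A^*=\{\bar x:\ x\notin A\},\qquad i'=n+2-i;
\]
note that $1'=1$. The set $A^*-B^*$ is the reflection of $B-A$, and $x<_i y$ is
equivalent to $\bar y<_{i'}\bar x$. Hence
\[
A\ll_i B\quad\Longleftrightarrow\quad A^*\ll_{i'}B^*.
\]
Let $\cN^*$ be the sequence which has the set $(N_i)^*$ in position $i'$. Its
terms in positions $\bar i$ and $\bar i+1$ are $(N_{i+1})^*$ and $(N_i)^*$, and
$(N_{i+1})^*-(N_i)^*\subset\{\bar i\}$. So $\cN^*$ is a necklace in
$\binom{[n]}{n-r}$, and the map $A\mapsto A^*$ takes $\Int(\cN)$ onto
$\Int(\cN^*)$ and $\Out(\cN)$ onto $\Out(\cN^*)$.

\section{Separation of the exterior from the interior}

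Here is the main result. Its last sentence is \cite[Theorem~3]{DKK}.\medskip

{\bf Theorem 2.} {\em Let $\cN$ be a necklace and let $X\in\Out(\cN)$.

{\rm a)} There exists $s\in[n]$ such that $X\ll_s N_s$.

{\rm b)} For any such $s$, we have $X\ll_s Y$ for all $Y\in\Int(\cN)$.

\noindent In particular, $X\|Y$ for all $Y\in\Int(\cN)$.}\medskip

{\bf Example.} Let $n=5$, $r=2$ and $\cN=(12,23,13,12,12)$. Then
$\Int(\cN)=\{12,13,23\}$ and $\Out(\cN)=\{14,15,34,35,45\}$. One can take $s=4$
for $X=14$, and $s=3$ for $X=35$.\medskip

{\bf Remark 1.} In b) we have the chain $X\ll_s N_s\ll_s Y$. This alone is not
enough: $13\ll_1 23\ll_1 24$, but $13$ and $24$ are not separated. The
transitivity lemma of Leclerc and Zelevinsky \cite[Lemma~3.6]{LZ} shortens such
a chain when its ends are already known to be separated. In our argument, the
other members of the necklace take the place of that hypothesis.\medskip

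Before proving Theorem~2, we show how it yields the purity of the interior
\cite{OPS} and of the exterior \cite{DKK}. To state the ranks, we recall the
usual encoding of necklaces (\cite[Sec.~16]{Po}, in the affine form of
\cite[Sec.~3]{KLS}). The formula
\[
N_i=\{f(k)\bmod n:\ k\in\mathbb Z,\ k<i\le f(k)\}
\]
gives a one-to-one correspondence between the necklaces on $[n]$ and the
bijections $f:\mathbb Z\to\mathbb Z$ satisfying $f(k+n)=f(k)+n$ and
$k\le f(k)\le k+n$. Modulo $n$, the map $f$ is the permutation of the necklace.
Its \emph{alignments} correspond to the pairs of integers $k<l$ with
$1\le k\le n$ and $f(k)>f(l)$. Let $al(\cN)$ be their number.\medskip

{\bf Proposition 1.} {\em The systems $\Int(\cN)$ and $\Out(\cN)$ are pure, of
ranks $r(n-r)+1-al(\cN)$ and $al(\cN)$, respectively.}\medskip

{\em Proof}. We follow the plan of \cite[Secs.~4, 5]{DKK}, with Theorem~2
supplying the induction step. Let $\mathcal D$ be a maximal separated system in
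$\Int(\cN)$; it contains all $N_i$. We show that
$|\mathcal D|=r(n-r)+1-al(\cN)$ by induction on $al(\cN)$.

If $al(\cN)=0$, then $f$ is increasing, so $f(k)=k+r$ and
$N_i=\{i,\ldots,i+r-1\}$. Here $\Int(\cN)=\binom{[n]}{r}$, and Theorem~1
applies.

Otherwise, after a rotation, $1\le f(1)<f(0)\le n$. Exchange the values of $f$
at $mn$ and $mn+1$ for all $m\in\mathbb Z$. This removes exactly one alignment
and produces the necklace $\cM=(M,N_2,\ldots,N_n)$, where $M$ is $N_1$ with
$f(0)$ replaced by $f(1)$. Since $M\ll_1N_1$, $M\ne N_1$, and the members of
$\cM$ are separated, we have $M\in\Out(\cN)$. By b), $M\ll_1Y$ for all
$Y\in\Int(\cN)$, whence $\Int(\cN)\subset\Int(\cM)$.

We claim that any $X\in\Int(\cM)\cap\Out(\cN)$ equals $M$. As $N_i\ll_iX$ for
$i\ne1$, the index $s$ in a) must be $1$. Then b) gives $X\ll_1N_n$ and
$X\ll_1N_2$. Comparing these relations with $N_n\ll_nX$ and $N_2\ll_2X$, we get
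\[
N_n-\{n\}\subset X\subset N_2\cup\{1\}.
\]
At most two $r$-element sets satisfy these inclusions, and $N_1$ and $M$ do. So
$X=M$.

A member of $\Int(\cM)$ which is separated from $\mathcal D$ lies in
$\Int(\cN)$ or in $\Out(\cN)$, and hence in $\mathcal D\cup\{M\}$. Thus
$\mathcal D\cup\{M\}$ is a maximal separated system in $\Int(\cM)$, and the
induction hypothesis gives the required value of $|\mathcal D|$.

Finally, let $\mathcal C$ be a maximal separated system in $\Out(\cN)$. The
union $\mathcal C\cup\mathcal D$ is separated by Theorem~2. Any set separated
from it lies in $\Out(\cN)$ or in $\Int(\cN)$, and hence in $\mathcal C$ or in
$\mathcal D$. So the union is maximal in $\binom{[n]}{r}$, and
$|\mathcal C|=al(\cN)$ by Theorem~1. \hfill$\Box$

\section{Proof of Theorem 2}

We use only Lemma~1, the inclusion (\ref{arc}), and the symmetries of
Section~3.\medskip

{\em Proof of} a). Let $u_i$ and $v_i$ be the first and the last elements of
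the nonempty set $X\triangle N_i$ in the order $<_i$. Since $X\notin\Int(\cN)$,
Lemma~1 gives an index $i$ with $v_i\in N_i$ or $u_i\in X$. Duality exchanges
these two cases, so assume that $v_i\in N_i$.

Take any $x\in X-N_i$. The interval $[x+1,i)$ does not contain $x$, so
$x\notin N_{x+1}$ by (\ref{arc}). Therefore $v_{x+1}=x\in X$. Going around the
circle from $i$ to $x+1$, we find an index $s$ such that
\[
v_s\in N_s-X\qquad\text{and}\qquad v_{s+1}\in X-N_{s+1}.
\]
Rotate so that $s=1$. If $u_1\in X$, then $X\ll_1N_1$ by Lemma~1, as required.

Suppose instead that $u_1\in N_1$. Then the nonempty set $X-N_1$ lies strictly
between $u_1$ and $v_1$, and $|X-N_1|=|N_1-X|\ge2$. At most one element of
$X-N_1$ enters $N_2$, so there is $y\in X-N_2$ with $u_1<y<v_1$.

As $v_1\ne1$, we have $v_1\in N_2-X$, whence $v_1<_2v_2$. So $v_2$ is not
strictly between $u_1$ and $v_1$, and therefore it is not in $X-N_1$. But
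$v_2\in X-N_2$. It follows that $v_2\in N_1-N_2$, that is, $v_2=1$. In
particular, $1\in X$, so $u_1\ne1$ and $u_1\in N_2$. We have obtained
\[
1<u_1<y<v_1,\qquad 1,y\in X-N_2,\qquad u_1,v_1\in N_2-X,
\]
contrary to $X\|N_2$. \hfill$\Box$\medskip

{\em Proof of} b). Rotate so that $s=1$, and let $Y\in\Int(\cN)$. Suppose that
$b<c$ for some $b\in Y-X$ and $c\in X-Y$. The set $N_1$ cannot contain $b$
without $c$, since $X\ll_1N_1$. It cannot contain $c$ without $b$, since
$N_1\ll_1Y$. So it contains both or neither. Duality preserves the hypotheses,
replaces $(b,c)$ by $(\bar c,\bar b)$, and exchanges these two cases. So assume
that $b,c\in N_1$.

The element $c$ is last in the order $<_{c+1}$ and is not in $Y$. Hence
$N_{c+1}\ll_{c+1}Y$ forces $c\notin N_{c+1}$. On the other hand,
$c\in N_1=N_{n+1}$. So there is an index $j$ such that
\[
c<j\le n\qquad\text{and}\qquad N_{j+1}-N_j=\{c\}.
\]
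Since $b<_{j+1}c$, $b\in Y$ and $c\in N_{j+1}-Y$, the relation
$N_{j+1}\ll_{j+1}Y$ forces $b\in N_{j+1}$. Hence $b\in N_j$.

Now choose any $a\in X-N_1$ and $d\in N_j-N_1$; the latter set is nonempty
because $c\in N_1-N_j$. From $X\ll_1N_1$ and $b\in N_1-X$ we see that all
elements of $X-N_1$ are less than $b$. By (\ref{arc}), all elements of
$N_j-N_1$ are at least $j$. So these two sets are disjoint, which means that
$a\notin N_j$ and $d\notin X$. We have obtained
\[
a<b<c<d,\qquad a,c\in X-N_j,\qquad b,d\in N_j-X,
\]
contrary to $X\|N_j$. Thus $X\ll_1Y$, and Theorem~2 is proved.
\hfill$\Box$\medskip

{\bf Remark 2.} It is noted in \cite[Remark~3]{DKK} that deducing the purity of
$\Int(\cN)$ from the separation theorem did not give an independent proof,
because that theorem itself relied on \cite{OPS}. This dependence is now
removed. The same holds for the results on pairs of necklaces
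\cite[Proposition~4, Corollaries~1 and~2]{DKK}, which are deduced there from
the separation theorem and Theorem~1. We do not give a new proof of Theorem~1
itself, or of the extension to generalized necklaces in \cite{comb}, for which
(\ref{arc}) is not available.

\end{document}
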